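\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\co}{\mathcal O}
\newcommand{\cx}{\mathcal X}
\newcommand{\cl}{\mathcal L}
\newcommand{\cf}{\mathcal F}
\newcommand{\cn}{\mathcal N}
\newcommand{\mgn}{\mathcal M_{g,n}}
\newcommand{\mbar}{\overline{\mathcal M}_{g,n}}
\newcommand{\tw}{\mathfrak M}
\newcommand{\spin}{\mathcal S}
\newcommand{\sbar}{\overline{\mathcal S}}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title{Higher Spin Curves at the Primes Dividing $r$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

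\section*{Introduction}

The subject of this article is the moduli of higher spin curves over $\Z$. Fix integers $g\ge2$, $n\ge0$, $r\ge2$ and $m_1,\dots,m_n$, with $r$ dividing $2g-2-\sum m_i$. An \emph{$r$-spin curve} is a smooth pointed curve $(X,P_1,\dots,P_n)$ of genus $g$ with a line bundle $L$ such that
$$L^{r}\cong K:=\omega_X\Big(-\sum m_iP_i\Big).$$
Let $\spin\to\mgn$ be the stack of these objects.

For $n=0$, and over a base on which $r$ is invertible, Jarvis \cite{J1} constructed proper algebraic stacks in which spin curves are dense, and described their singularities. The hypothesis on $r$ ensures that a root follows each deformation of its curve in exactly one way. At a prime $p$ dividing $r$ this fails everywhere, since $\spin\to\mgn$ is inseparable there. Modular curves suggest that the fibre at $p$ should be non-reduced and reducible. We will see that in genus at least two this almost never happens.

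We use the compactification $\sbar$ by twisted curves, the later form of Jarvis's stack of pure spin curves. It is proper, flat and a local complete intersection over $\Z$, and $\spin$ is dense in every fibre. This much is essentially known. Its geometry at $p$ turns out to be governed by the $p$th root
$$F_p=L^{r/p}\Big(\sum\lfloor m_i/p\rfloor P_i\Big)$$
and by the integer
$$c_p=-\chi(F_p)=\frac{(p-2)(g-1)+\sum\bar m_i}{p},$$
where $0\le\bar m_i<p$ is the residue of $m_i$. Call the case where $r$ and all the $m_i$ are even the \emph{even case}. We have $c_p\geq1$, except that $c_2=0$ in the even case. Our results are the following.
\begin{enumerate}
\item At every point of $\sbar$ of characteristic $p\mid r$, boundary points included, the embedding dimension exceeds the dimension by exactly $h^0(F_p)$. The point is regular if and only if it is smooth over $\Z$, and if and only if $H^0(F_p)=0$ (Theorem~\ref{local}).
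\item The singular locus of the fibre of $\spin$ at $p$ has codimension at least $c_p$, and exactly $c_p$ if $n=0$ (Theorems~\ref{bound} and~\ref{sharp}).
\item Outside the even case, $\sbar$ is normal and all of its geometric fibres are reduced. In the even case its normalization is the disjoint union of the closures of the even and odd loci, and these have reduced geometric fibres (Theorem~\ref{normal}).
\item In every characteristic, the geometric fibre of $\sbar$ has two irreducible components in the even case, and is irreducible otherwise (Theorem~\ref{components}).
\item The normalization $\cn$ of $\mbar$ in $\spin_{\mathbb Q}$ is finite and flat over $\mbar$, with reduced geometric fibres over $\Z$. For $n=0$, its fibre at $p\mid r$ is geometrically normal if and only if $p$ is odd and $(g,p)\ne(4,3)$ (Theorem~\ref{cover}).
\end{enumerate}
One might hope for a regular model finite over the moduli of curves, as in genus one. For $n=0$ and $g\ge3$ there is none, at any prime dividing $r$ (Corollary~\ref{noregular}).

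\subsection{Previous Results}

The case $r=2$ over $\mathbb C$ is due to Cornalba \cite{Co}. After \cite{J1}, compactifications were given by Jarvis \cite{J2}, Abramovich and Jarvis \cite{AJ}, Caporaso, Casagrande and Cornalba \cite{CCC}, and Chiodo \cite{Ch}, all with $r$ invertible. The components in characteristic prime to $r$ are found in \cite{J2}. Abramovich, Olsson and Vistoli \cite{AOV} developed twisted curves over $\Z$ and proved flatness for moduli of $\mu_r$-torsors. Holmes and Orecchia \cite{HO} extend the roots of any line bundle to a finite flat torsor over a root stack. Our first section is a version of these constructions.

For $r=2$ and smooth curves, Pacini and Testa \cite{PT} record that the even and odd parts are finite and flat, and they deduce from Ekedahl's monodromy theorem \cite{Ek} that there are two components modulo $2$. Parity as a map to $\mu_2$ appears for abelian schemes in \cite{FC}. For odd $p=r$, Wakabayashi \cite{Wa} proves that Tango structures, which are special $p$th roots of $\omega$, have smooth moduli. Genus one is treated by Katz and Mazur \cite{KM}.

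We borrow Mumford's proof of the invariance of parity \cite{M2} and his use of the isogeny $(x,y)\mapsto(x+y,x-y)$ \cite{M1}. The residue of a power of a meromorphic section, which gives our local equations, is the device used by Polishchuk and Vaintrob \cite{PV} to construct Witten's class. Proposition~\ref{hone} has a characteristic zero counterpart in \cite{Po}.

\subsection{Overview}

The first section constructs $\sbar$, and the second finds its local equations. The third measures the singular locus. The fourth section describes the normalization, where the prime $2$ needs separate work. The fifth counts components by degenerating to curves with rational components. The last section treats the cover $\cn$.

\subsection{Notation and Conventions}

The letter $k$ denotes an algebraically closed field. In positive characteristic, $W$ is its ring of Witt vectors. We put $N=3g-3+n$. Stacks are over $\Z$ unless a subscript indicates a base change, and a \emph{chart} of a stack is a smooth morphism from a scheme.

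We take roots as points of the relative Picard space. Including an isomorphism $L^r\to K$ in the data gives a $\mu_r$-gerbe over $\sbar$. A gerbe is smooth over its base, so this changes neither the local properties nor the components.

\section{Twisted Curves and Their Roots}

\subsection{Twisted Curves}

An \emph{$r$-twisted curve} over $T$ is a proper flat tame stack $\cx\to T$ whose coarse space $X$ is a stable $n$-pointed curve of genus $g$. It is required to equal $X$ away from the nodes, and at each node to be \'etale locally
$$[\Spec(\co_T[z,z']/(zz'-t))/\mu_r],\qquad \zeta(z,z')=(\zeta z,\zeta^{-1}z').$$
We write $\omega$ and $K$ also for their pullbacks to $\cx$. We use the following facts from \cite[Section 2 and Appendix A]{AOV}.
\begin{enumerate}
\item These curves form an algebraic stack $\tw$, smooth over $\Z$. Over a small \'etale chart $\Spec A$ of $\mbar$ with node parameters $\pi_1,\dots,\pi_\delta$, it is
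$$[\Spec(A[t_1,\dots,t_\delta]/(t_i^r-\pi_i))/\mu_r^\delta].$$
Thus $\tw\to\mbar$ is proper, flat and a universal homeomorphism, and it is an isomorphism over $\mgn$.
\item Direct image from $\cx$ to $X$ is exact and commutes with base change. The Picard functor of $\cx/T$ is a smooth algebraic space, whose fibres have Lie algebra $H^1(X,\co_X)$.
\end{enumerate}

\subsection{Roots over a Field}\label{weights}

Let $L$ be a line bundle on an $r$-twisted curve over $k$. Let $\beta$ be a branch of a node, with coordinate $z$, and let $\ell$ be a local generator of $L$ that is an eigenvector for $\mu_r$. The \emph{weight} $w_\beta\in\{0,\dots,r-1\}$ is the exponent for which $z^{w_\beta}\ell$ is invariant. The weights at the two branches of a node add to zero modulo $r$. Every such system of weights occurs, and the bundles with all weights zero are those that come from $X$.

On each component $X_v$ of the normalization of $X$, the invariant sections of $L$ form a line bundle $L_v$, and $H^0(L)\subseteq\bigoplus H^0(L_v)$. If $L^r\cong K$, then
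\begin{equation}\label{vertex}
L_v^{r}\cong\omega_{X_v}\Big(\sum_{\beta\in X_v}(1-w_\beta)\beta-\sum_{P_i\in X_v}m_iP_i\Big).
\end{equation}
Let $b_1$ be the first Betti number of the dual graph. There are $r^{b_1}$ systems of weights for which all the right-hand sides have degree divisible by $r$. For each of them the roots form a torsor under $\Pic^0(X)[r]$, which has order $r^{2g-b_1}$. So the scheme of roots has length $r^{2g}$.

The automorphism $(z,z')\mapsto(\zeta z,z')$ of a node, with $\zeta\in\mu_r(k)$, extends by the identity to $\cx$. It multiplies the gluing of $L$ at that node by $\zeta^{\pm w_\beta}$ (compare \cite{Ch}).

\begin{lemma}[Harris \cite{Ha}]\label{reglue}
Suppose that $\operatorname{char}k\ne2$, and that $\theta$ is a square root of $\omega$ with weight zero at some node. Changing the sign of the gluing at that node changes $h^0(\theta)$ by one.
\end{lemma}
\begin{proof}
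Normalize the given node, with branches $\beta,\beta'$, and all nodes of non-zero weight. The invariant sections give a line bundle $\theta'$ on a nodal curve, with $\theta'^2\cong\omega(\beta+\beta')$ and $\chi(\theta')=1$. By duality the image of $H^0(\theta')$ in $\theta'_\beta\oplus\theta'_{\beta'}$ is a line. By the residue theorem it is isotropic. The two isotropic lines are the graphs of the two gluings.
\end{proof}

\subsection{Construction of the Stack}

\begin{defn}
The stack $\sbar$ is the inverse image of the section $K$ under multiplication by $r$ on the relative Picard space of the universal curve over $\tw$.
\end{defn}

For $d\mid r$, put $F_d=L^{r/d}(\sum\lfloor m_i/d\rfloor P_i)$. It is a $d$th root of $\omega(-\sum m_i^{(d)}P_i)$, where $0\le m_i^{(d)}<d$ is the residue of $m_i$. In particular the $d$th power of a section of $F_d$ is a section of $\omega$. Let $\sbar_d$ be the stack of $d$th roots of this bundle on $r$-twisted curves, and $\spin_d$ its part over $\mgn$.

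\begin{theorem}\label{exist}
The morphism $\sbar\to\tw$ is finite, flat and a local complete intersection, of degree $r^{2g}$. Hence $\sbar$ is proper, flat and a local complete intersection over $\Z$, it is smooth over $\Z[1/r]$, and $\spin$ is dense in every fibre. The maps $\sbar\to\sbar_d$ given by $F_d$ are finite, flat and surjective.
\end{theorem}
\begin{proof}
Locally $\sbar$ is defined by $g$ equations in a space that is smooth of relative dimension $g$ over $\tw$, and its fibres are finite. So it is a flat local complete intersection over $\tw$. It is \'etale where $r$ is invertible.

To check separatedness, let $M$ be a line bundle on a twisted curve over a discrete valuation ring. Suppose that $M^r$ is trivial and that $M$ has a trivialization $s$ on the generic fibre. After extending the ring and rescaling $s$, we have $s^r=1$. Then $s$ generates $M$ at the generic points of the special fibre. The curve is Cohen--Macaulay, so $s$ generates $M$ everywhere.

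A separated flat morphism, locally of finite presentation, whose fibres all have the same finite length is finite \cite[II.1.19]{DR}. This proves the first assertion, and density follows from flatness.

The same argument applies to $\sbar_d$. The map $\sbar\to\sbar_d$ is then finite, and it is flat because it is a base change of multiplication by $r/d$. Its image is closed and contains $\spin_d$.
\end{proof}

\section{Deformation Theory}\label{def}

Fix a point $\mathfrak s=(\cx_0,L_0)$ of $\sbar$ over a field $k$ of characteristic $p\mid r$. Write $F=F_p$ and $h=h^0(F)$.

\subsection{The Obstruction Map}

Choose a chart of $\tw_W$ with a $k$-point inducing $\cx_0$. Let $(R,\mm)$ be the complete local ring at $L_0$ of the Picard space over this chart. It is a power series ring over $W$, and it carries a twisted curve $\cx$ with line bundles $\cl$ and $\cf$ deforming $L_0$ and $F$. The ideal $I\subset R$ of $\sbar$ is generated by a regular sequence of length $g$.

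A \emph{tangent vector} is a local $W$-homomorphism $\tau:R\to k[\epsilon]$. The \emph{differential} of an element of $\mm$ is its class in $\mm/(\mm^2+pR)$. Because the chart is smooth, every first order deformation of $(\cx_0,L_0)$ comes from a tangent vector. The \emph{vertical} vectors, which move only $L_0$, form the space $H^1(X_0,\co)$. They annihilate $I$, since $r=0$ in $k$.

Choose an isomorphism $b:\cl^r\to K$ over $R/I$. The obstruction to lifting $b$ to $R/\mm I$ lies in $H^1(X_0,\co)\otimes I/\mm I$. By Serre duality it is a linear map
$$o:H^0(X_0,\omega)\longrightarrow I/\mm I.$$
This map is surjective, for otherwise $b$ would lift to a quotient of $R/\mm I$ strictly larger than $R/I$. Both sides have dimension $g$, so $o$ is bijective. For a tangent vector $\tau$, the functional $\tau\circ o$ is the class in $H^1(X_0,\co)$ of $K\otimes\cl^{-r}$ on the deformation $\tau$.

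\subsection{Schiffer Variations}

Let $Q$ be a smooth unmarked point, $\ell$ a generator of $L_0$ near $Q$, and $v$ a vector field on a punctured neighborhood of $Q$. Reglue the neighborhood to the complement of $Q$ by $1+\epsilon v$, and glue $\ell$ to $\ell$. We call this deformation a \emph{Schiffer variation}. It preserves all the nodes.

\begin{lemma}\label{schiffer}
If $\eta\in H^0(\omega)$ is not the $p$th power of a section of $F$, then $\tau(o(\eta))\neq0$ for some Schiffer variation $\tau$.
\end{lemma}
\begin{proof}
Put $\sigma=b(\ell^r)$ and $\eta=\psi\sigma$. On the varied curve, $\cl^r$ glues $\sigma$ to $\sigma$, while $K$ glues it to $\sigma+\epsilon\,d(\iota_v\sigma)$. Up to sign, therefore,
\begin{equation}\label{pairing}
\tau(o(\eta))=\Res_Q\big(\psi\,d(\iota_v\sigma)\big)=-\Res_Q\big(\iota_v\sigma\cdot d\psi\big).
\end{equation}
If this vanishes for all $Q$ and $v$, then $d\psi=0$ on every component. So $\psi$ is a $p$th power, and $\eta=s^p$ for a rational section $s$ of $F$.

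This section is regular. At $P_i$ we have $p\operatorname{ord}(s)+\bar m_i\ge0$, so $\operatorname{ord}(s)\geq0$. At a node, $s$ is given on the two branches by functions whose $p$th powers are regular and agree at the origin. The same is then true of the functions themselves.
\end{proof}

\subsection{Residues}

Choose disjoint sections $Q_i$ of $\cx$ through smooth unmarked points, such that $D=\sum Q_i$ meets every component and $H^1(F(D))=0$. Any $s\in H^0(F)$ then lifts to some $\tilde s\in H^0(\cf(D))$. Take a coordinate $z_i$ and a generator $\ell_i$ of $\cl$ along $Q_i$, and write
$$\tilde s=\varphi_i\,\ell_i^{r/p},\qquad\varphi_i=x_i/z_i+y_i+\cdots,\qquad x_i\in\mm.$$
Finally, choose $u_i\in R[[z_i]]$ such that $b(\ell_i^r)=u_i\,dz_i$ modulo $I$.

\begin{lemma}\label{residue}
The element $f_s=\sum_i\Res(\varphi_i^pu_i\,dz_i)$ lies in $I$ and represents $\pm o(s^p)$. It has the form
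\begin{equation}\label{equation}
f_s=\sum_i\big(a_ix_i^p+p\,\kappa_ix_i\big),
\end{equation}
where $a_i$ is the coefficient of $z_i^{p-1}$ in $u_i$, and $\kappa_i\equiv y_i^{p-1}u_i(0)$ modulo $x_i$.
\end{lemma}
\begin{proof}
The complement of $D$ has affine coarse space, so on it $b$ lifts to an isomorphism $b'$ over $R/\mm I$. Along $Q_i$ we have
$$b'(\ell_i^r)=(1+\gamma_i)u_i\,dz_i,\qquad\gamma_i\in k((z_i))\otimes I/\mm I,$$
and the $\gamma_i$ represent the obstruction class. Now $b'(\tilde s^p)$ is a section of $\omega$ with poles only along $D$. The residue theorem gives
$$f_s+\sum_i\Res_{Q_i}(\gamma_is^p)=0\quad\text{in }R/\mm I.$$
This is the first assertion. The second follows from the binomial expansion of $\varphi_i^p$.
\end{proof}

\subsection{Local Structure}

The $p$th powers of sections of $F$ form a subspace of $H^0(\omega)$ of dimension $h$. Let $f_1,\dots,f_h$ be the elements $f_s$ for a basis of $H^0(F)$. Let $f_{h+1},\dots,f_g\in I$ represent the images under $o$ of a basis of a complementary subspace. Together these generate $I$.

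By Lemma~\ref{schiffer}, the differentials of $f_{h+1},\dots,f_g$ are independent, even when restricted to the span of the Schiffer variations. So
$$R_1=R/(f_{h+1},\dots,f_g)$$
is a power series ring over $W$. By Lemma~\ref{residue}, the other equations lie in $\mm^p+p\,\mm\subseteq\mm^2$. This gives the local structure.

\begin{theorem}\label{local}
The complete local ring of a chart of $\sbar_W$ at $\mathfrak s$ is $R_1/(f_1,\dots,f_h)$, where $R_1$ is a power series ring over $W$ and the $f_j$ are a regular sequence of elements of the form \eqref{equation}. For both $\sbar_W$ and $\sbar_k$, the embedding dimension exceeds the dimension by $h=h^0(F_p)$. In particular the following are equivalent.
\begin{enumerate}
\item $\sbar$ is smooth over $\Z$ at $\mathfrak s$.
\item $\sbar$ is regular at $\mathfrak s$.
\item $H^0(F_p)=0$.
\end{enumerate}
\end{theorem}

\section{The Singular Locus}

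In this section $\operatorname{char}k=p$ divides $r$, and $c=c_p$.

\subsection{Bounds on the Dimension}

\begin{lemma}\label{petri}
Let $(X,L)$ be a point of $\spin_k$ with $j=h^0(L)\geq1$ and $j'=h^1(L)\ge1$. At this point, the locus where $h^0(L)\ge j$ has dimension at most
$$N+h^0(F_p)-(j+j'-1).$$
\end{lemma}
\begin{proof}
By Theorem~\ref{local}, the tangent space of $\spin_k$ has dimension $N+h^0(F_p)$. It contains the vertical space $H^1(\co_X)$. The tangent space of the determinantal locus is the kernel of a linear map to $\operatorname{Hom}(H^0(L),H^1(L))$. On vertical vectors this map is the cup product, which is dual to the multiplication
$$H^0(L)\otimes H^0(\omega\otimes L^{-1})\to H^0(\omega).$$
No non-zero pure tensor is in the kernel of the multiplication, so its rank is at least $j+j'-1$ (Hopf's lemma; see \cite{ACGH}).
\end{proof}

\begin{theorem}\label{bound}
For $h\ge1$, the locus in $\spin_k$ where $h^0(F_p)=h$ has codimension at least $c+h-1$. In particular the singular locus has codimension at least $c$. If $c\ge1$ then $\sbar_k$ is reduced, and if $c\ge2$ then $\spin_k$ is normal.
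\end{theorem}
\begin{proof}
The map $\spin\to\spin_p$ is finite and flat, so for the bound we may assume $L=F_p$. Apply Lemma~\ref{petri} with $j=h$ and $j'=h+c$. The last sentence follows from Serre's criteria, since $\sbar_k$ is Cohen--Macaulay and $\spin_k$ is dense in it.
\end{proof}

\begin{corollary}\label{generic}
If $p$ is odd and $\deg L\le g-1$, then $H^0(L)=0$ at every generic point of $\spin_k$.
\end{corollary}
\begin{proof}
There is a dense open set on which $H^0(F_p)=0$. On it, Lemma~\ref{petri} applies wherever $j\geq 1$, because $j'\ge j$, and gives dimension at most $N-1$.
\end{proof}

\subsection{Sharpness}

\begin{proposition}\label{hone}
Let $r=p$. Suppose that $H^0(F)$ is spanned at $\mathfrak s$ by one section $s$, which is not identically zero on any component. Then near $\mathfrak s$ the locus $\{h^0(F)\geq1\}$ in $\sbar_k$ is smooth of codimension $c$, and it is not contained in the boundary. If the curve is smooth, the complete local ring is
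$$W[[x_0,\dots,x_c,\dots]]\Big/\Big(\sum_{i=0}^c(a_ix_i^p+px_i)\Big)$$
for some power series $a_i$.
\end{proposition}
\begin{proof}
The cohomology of $\cf$ is computed by a complex $R\to R^{c+1}$, with entries $\xi_0,\dots,\xi_c\in\mm$. Over $R/(\xi)$ the section $s$ lifts to a section of $\cf$. So we can choose $\tilde s$ with all $x_i\in(\xi)$, and then $f_1\in(\xi)$. The locus is therefore defined in $R/p$ by $f_2,\dots,f_g,\xi_0,\dots,\xi_c$.

We claim that these functions and the node parameters $t_1,\dots,t_\delta$ have independent differentials. Vertical vectors kill the $f_j$ and the $t_i$. On them the $\xi_i$ give the cup product with $s$, from $H^1(\co)$ to $H^1(F)$, and this is surjective because $s:\co\to F$ has cokernel of finite support. So a linear relation cannot involve the $\xi_i$. Schiffer variations kill the $t_i$, so it cannot involve the $f_j$ either. The $t_i$ are independent, and the claim follows. This proves the first assertion.

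For a smooth curve, let $D$ consist of $c+1$ general points. Then we may take $\xi_i=x_i$, and the $\kappa_i$ in \eqref{equation} are units. Replace $x_i$ by $\kappa_ix_i$.
\end{proof}

\begin{theorem}\label{sharp}
If $n=0$, the singular locus of $\spin_k$ is non-empty and has codimension exactly $(p-2)(g-1)/p$.
\end{theorem}
\begin{proof}
We may assume $r=p$. If $p=2$, lift any smooth curve to characteristic zero and specialize an odd theta characteristic. This shows that the singular locus surjects onto the moduli of curves.

Let $p$ be odd, so that $g-1=pl$ for some $l\ge1$. On $\mathbb P^1$ consider
$$\rho=\frac{dz}{z(z^{p+1}-1)}.$$
This form has residue $-1$ at $0$, residue $1$ at each $(p+1)$st root of unity, and a zero of order $p$ at $\infty$. Take copies $Y_j$ of $\mathbb P^1$, for $j\in\Z/2l$, carrying the forms $(-1)^j\rho$. Glue $Y_{2j-1}$ to $Y_{2j}$ along the roots of unity, matched by a transposition. Glue $Y_{2j}$ to $Y_{2j+1}$ at $0$.

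The result is a stable curve of genus $l(p+2)-2l+1=g$. The forms give a section of $\omega$ with divisor $pZ$, where $Z$ is the sum of the points at infinity. So $\co(Z)$ defines a point of $\sbar_k$.

A section of $\co(Z)$ is an affine linear function on each $Y_j$. The transposition has $p-1\ge2$ fixed points, so the functions on $Y_{2j-1}$ and $Y_{2j}$ coincide. They then take equal values at the two transposed points, and so are constant. Thus $h^0(\co(Z))=1$, and Proposition~\ref{hone} applies.
\end{proof}

\section{Normalization}

Except in the even case, Theorem~\ref{bound} will show that $\sbar$ is already normal. In the first three subsections we assume that we are in the even case. Then $\theta=F_2$ is a square root of $\omega$.

\subsection{Parity over the Integers}

\begin{lemma}
There is a regular function $e$ on $\sbar_2$, with $e^2=1$, which equals $(-1)^{h^0(\theta)}$ at every point of characteristic different from $2$.
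\end{lemma}
\begin{proof}
We follow \cite{M2}. Work \'etale locally on a chart. Choose an \'etale divisor $D$ in the smooth locus such that $H^1(\theta(D))$ and $H^0(\theta(-D))$ vanish on the fibres. The sum of the residues of a product is a unimodular symmetric form on the vector bundle $H=H^0(\theta(D)/\theta(-D))$.

The subbundles $\Lambda_1=H^0(\theta(D))$ and $\Lambda_2=H^0(\theta/\theta(-D))$ are isotropic of half rank, and on each fibre they meet in $H^0(\theta)$. Each gives a trivialization $\det H\cong\det\Lambda_i\otimes\det\Lambda_i^\vee\cong\co$. Over a field of characteristic not $2$, the ratio of these trivializations is the determinant of an isometry taking $\Lambda_1$ to $\Lambda_2$. This determinant is $(-1)^{\deg D-h^0(\theta)}$.

Let $e$ be $(-1)^{\deg D}$ times the ratio. Since $\sbar_2$ is flat over $\Z$ with reduced generic fibre, these local functions glue and satisfy $e^2=1$.
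\end{proof}

\subsection{Flatness of the Even and Odd Parts}

\begin{lemma}\label{abelian}
Let $X_v$ be finitely many smooth curves over $W$, and let $T'$ be the product of their schemes of theta characteristics. The function $\prod(-1)^{h^0(\theta_v)}$ on the generic fibre extends to $e'\in\co(T')$, and $\co(T')/(1-e')$ is torsion-free.
\end{lemma}
\begin{proof}
We may replace $W$ by a finite extension, and so assume that $T'$ has a section. This identifies $T'$ with $B[2]$, where $B$ is the product of the Jacobians. It also gives a symmetric theta divisor $\Theta\subset B$. By Riemann's singularity theorem, for $\alpha\in B[2]$ on the geometric generic fibre, the translate $\Theta_\alpha$ has multiplicity $\sum h^0(\theta_v)$ at the origin.

Put $V=H^0(\co(2\Theta))$. The isogeny $\xi(x,y)=(x+y,x-y)$ of $B\times B$ has kernel $G\cong B[2]$. It pulls $\co(\Theta)\boxtimes\co(\Theta)$ back to $\co(2\Theta)\boxtimes\co(2\Theta)$ \cite[\S3]{M1}. So $G$ acts on $V\otimes V$. In other words $V\otimes V$ is a module over the ring of functions on the Cartier dual of $G$, which the polarization identifies with $\co(T')$.

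The sheaf $\xi_*\co$ is the direct image of a line bundle on $B\times B\times T'$ that is algebraically trivial on the fibres over $T'$. A principal polarization has one section and no higher cohomology. By cohomology and base change, $V\otimes V$ is therefore invertible, and hence free of rank one, over $\co(T')$.

On the geometric generic fibre, the line in $V\otimes V$ belonging to $\alpha$ is spanned by a section with local equation $\vartheta_\alpha(x+y)\vartheta_\alpha(x-y)$ at the origin, where $\vartheta_\alpha$ is an equation of $\Theta_\alpha$. The interchange $\varsigma$ of the two factors preserves its divisor. Comparing initial forms, we see that $\varsigma$ multiplies it by $(-1)^{\operatorname{mult}_0\Theta_\alpha}$.

So $\varsigma$ commutes with $\co(T')$, and is multiplication by the desired element $e'$. Finally, $\co(T')/(1-e')$ is isomorphic to the cokernel of $1-\varsigma$. This is the free module $\operatorname{Sym}^2V$.
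\end{proof}

\begin{proposition}\label{flat}
The schematic closures $\sbar^+$ and $\sbar^-$ of the even and odd parts of $\sbar_{\mathbb Q}$ are finite and flat over $\tw$. The first is defined by the equation $e=1$.
\end{proposition}
\begin{proof}
By flat pullback it is enough to treat $\sbar_2$. Regard its structure sheaf as a vector bundle on $\tw$. We claim that multiplication by $1-e$ has constant rank. Since $\tw$ is reduced, its cokernel and image are then locally free. They are the structure sheaves of the closed substacks defined by $1-e$ and by its annihilator, which must be the two closures.

The rank is constant over $\Z[1/2]$, where $\sbar_2$ is \'etale over $\tw$. Lift a twisted curve in characteristic $2$ to a twisted curve over $W$ in which all the nodes persist. Let $T_w$ be its scheme of square roots of $\omega$ with given weights. It suffices to show that $\co(T_w)/(1-e)$ is torsion-free.

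Suppose first that some node has weight zero. The group $\mu_2$ acts on $T_w$ by changing the gluing there, and so $\co(T_w)$ is $\Z/2$-graded. By Lemma~\ref{reglue}, applied on the generic fibre, $e$ has odd degree. If $A_0$ is the even part, then $\co(T_w)=A_0[e]/(e^2-1)$. The quotient by $1-e$ is $A_0$, which is torsion-free.

Otherwise every weight is $r/2$. Each $\theta_v$ is then a theta characteristic on $X_v$, and $H^0(\theta)=\bigoplus H^0(\theta_v)$. The resulting map $T_w\to T'$ is faithfully flat, since it is a map of torsors under the surjection $\Pic^0(X)[2]\to B[2]$. It pulls $e'$ back to $e$, so Lemma~\ref{abelian} finishes the proof.
\end{proof}

\subsection{The General Point in Characteristic Two}

\begin{proposition}\label{two}
Let $\operatorname{char}k=2$. At a general point of any component of $\spin_k$, one of the following holds.
\begin{enumerate}
\item $h^0(\theta)=0$, and $\spin$ is smooth.
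\item $h^0(\theta)=1$, and the complete local ring is $W[[x,\dots]]/\big(x(ax+2\kappa)\big)$ with $a$ and $\kappa$ units. The branch $x=0$ is $\sbar^-$, and the other branch is $\sbar^+$.
\end{enumerate}
\end{proposition}
\begin{proof}
At a general point the curve is ordinary, and $h^0(\theta)\le1$ by Theorem~\ref{bound}. If $4\mid r$, then also $H^0(F_4)=0$. Indeed $\chi(F_4)<0$, so Lemma~\ref{petri} applied to $\spin_4$ bounds the dimension of the locus where $h^0(\theta)\le1$ and $h^0(F_4)\ge1$ by $N+1-2$.

Suppose that $s$ spans $H^0(\theta)$, and let $D$ be one general point $Q$. Then $H^1(\theta(Q))=0$, and \eqref{equation} reads $f_1=x(ax+2\kappa)$. Here $\kappa$ is a unit because $s(Q)\ne0$. The element $a$ is a unit exactly when the Cartier transform of $s^2$ does not vanish at $Q$. This holds for general $Q$, because the Cartier operator of an ordinary curve is injective on $H^0(\omega)$.

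It remains to show that $x$ has non-zero differential in $R_1$. For a tangent vector $\tau$, the value $\tau(x)$ is a fixed non-zero multiple of the obstruction in $H^1(\theta)\cong k$ to extending $s$. If $r/2$ is odd, this obstruction is non-zero on a suitable vertical vector, and we are done.

Let $4\mid r$, and suppose that $x$ has the same differential in $R$ as $o(\eta)$ for some $\eta$. Choose a rational generator $\ell$ of $L_0$, and write $s=\varphi\ell^{r/2}$, $\sigma=b(\ell^r)$ and $\eta=\psi\sigma$. On a Schiffer variation, the obstruction to extending $s$ is the class of $v(\varphi)\ell^{r/2}$. Its pairing with $s$ is $\Res(\iota_v\sigma\cdot\varphi\,d\varphi)$. Comparison with \eqref{pairing} shows that $\varphi\,d\varphi$ is a constant multiple of $d\psi$.

The Cartier operator sends $\varphi\,d\varphi$ to $d\varphi$ and kills $d\psi$. So $d\varphi=0$, and $s$ is the square of a rational section of $F_4$. That section is regular, as in Lemma~\ref{schiffer}. This contradicts $H^0(F_4)=0$.

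Finally, $h^0(\theta)$ is $1$ where $x=0$, and $0$ elsewhere. This identifies the two branches.
\end{proof}

\subsection{The Normalized Stack}

\begin{theorem}\label{normal}
Outside the even case $\sbar$ is normal. In the even case its normalization is $\sbar^+\amalg\sbar^-$. In all cases the normalization is finite and flat over $\tw$, and all of its geometric fibres over $\Z$ are reduced.
\end{theorem}
\begin{proof}
Let $\sbar^\nu$ be $\sbar$ or $\sbar^+\amalg\sbar^-$, according to the case. It is finite and flat over the smooth stack $\tw$, by Theorem~\ref{exist} and Proposition~\ref{flat}. So it and its fibres are Cohen--Macaulay. It is smooth over $\Z[1/r]$. By Theorem~\ref{bound} and Proposition~\ref{two}, it is also smooth over $\Z$ at the generic points of the remaining fibres. Serre's criteria now show that it is normal with reduced geometric fibres.
\end{proof}

\begin{corollary}\label{noregular}
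Let $n=0$ and $g\geq3$. For each prime $p\mid r$, the normalization of $\spin$ has a non-regular point of characteristic $p$. Hence no regular stack that is finite and flat over $\mathcal M_g\otimes\Z_{(p)}$ has generic fibre $\spin_{\mathbb Q}$.
\end{corollary}
\begin{proof}
For odd $p$, the stack $\spin$ is normal at $p$, and Theorems~\ref{local} and~\ref{sharp} apply.

For $p=2$, take a hyperelliptic curve with a ramification point $P$, and a root with $\theta=\co((g-1)P)$. Then $h^0(\theta)\ge2$. The point lies on $\sbar^+$, because $e=1$ in a field of characteristic $2$. Since $\sbar^+$ is defined by a single equation, Theorem~\ref{local} shows that its embedding dimension there exceeds its dimension by at least $h^0(\theta)-1\ge1$.
\end{proof}

\section{Irreducible Components}

In this section $k$ has any characteristic. The idea is to follow a component of $\sbar_k$ through the curves whose components are all rational. We call these curves \emph{totally degenerate}.

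\subsection{Totally Degenerate Curves}

\begin{lemma}\label{unibranch}
A point of $\sbar_k$ over a totally degenerate curve lies on exactly one irreducible component.
\end{lemma}
\begin{proof}
Write $r=qr'$, where $q$ is the largest power of the characteristic dividing $r$, and $q=1$ in characteristic zero. By Section~\ref{weights}, a geometric fibre of $\sbar_k\to\tw_k$ has at most
$$r^{b_1}\cdot r'^{\,2g-b_1}q^{g-b_1}=r'^{\,2g}q^g$$
points. Equality holds for a totally degenerate curve.

Over the strict henselization of a chart at such a curve, $\sbar_k$ therefore splits into $r'^{\,2g}q^g$ local pieces, each finite and flat. Each piece has at least one point over the generic point, and so exactly one. By flatness each piece is irreducible.
\end{proof}

Gluing the first $2g$ marked points in pairs gives a map $\overline{\mathcal M}_{0,2g+n}\to\mbar$. Let $\mathcal V$ be the pullback of $\tw_k$ along this map. It is an irreducible stack. Its curves are totally degenerate and have $g$ distinguished nodes, each with a distinguished branch $\beta_i$.

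\begin{defn}
A vector $w\in(\Z/r)^g$ \emph{occurs} on an irreducible component $Y$ of $\sbar_k$ if $Y$ contains a root, on a curve of $\mathcal V$, with weight $w_i$ at $\beta_i$ for each $i$.
\end{defn}

Every component $Y$ surjects onto $\tw_k$, so some vector occurs on it.

\begin{lemma}\label{transport}
If $w$ occurs on $Y$, then $Y$ contains a root with these weights on every curve of $\mathcal V$.
\end{lemma}
\begin{proof}
The given root lies on an irreducible component $Z$ of $\sbar\times_{\tw}\mathcal V$. By finiteness and flatness, $Z$ surjects onto $\mathcal V$. The weights at the $\beta_i$ are constant on $Z$. The image of $Z$ lies in some component of $\sbar_k$, and that component is $Y$ by Lemma~\ref{unibranch}.
\end{proof}

\subsection{Changing the Weights}

\begin{lemma}\label{moves}
The set of vectors occurring on $Y$ is stable under permutations, and under each of the following changes of a single entry:
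$$w_i\mapsto-w_i,\qquad w_i\mapsto1-w_i-w_j\ \ (j\ne i),\qquad w_i\mapsto-m_l-w_i.$$
In particular it is stable under $w_i\mapsto w_i-2$ and $w_i\mapsto w_i+m_l$.
\end{lemma}
\begin{proof}
Permutations and signs come from relabelling. By Lemma~\ref{transport}, we may specialize to a curve on which $\beta_i$ and $\beta_j$ lie on a separate rational component, with one further node. Let $w'$ be the weight of that node on this component. The degree in \eqref{vertex} gives $w_i+w_j+w'\equiv1$. The same curve is a point of $\mathcal V$ in a second way, with the new node distinguished in place of the $i$th. This gives the second change. For the third, put $\beta_i$ and $P_l$ on the separate component; then $w_i+w'\equiv-m_l$.

Combining these with signs, we can add $w_j-1$ to $w_i$, and we can also add $-w_j-1$. Doing both subtracts $2$. The last assertion about $m_l$ is similar.
\end{proof}

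\begin{theorem}\label{components}
In every characteristic, $\sbar_k$ is irreducible outside the even case, and has exactly two irreducible components in the even case.

In the even case and characteristic $2$, the components $Y_0$ and $Y_1$ have $h^0(\theta)=0$ and $1$ at their generic points, and have multiplicities $1$ and $2$. With their reduced structures,
$$\sbar^+_k=Y_0\cup Y_1\quad\text{and}\quad\sbar^-_k=Y_1.$$
\end{theorem}
\begin{proof}
Fix an irreducible curve of $\mathcal V$. Its roots with weights $w$ form a torsor under $\mu_r(k)^g$, which acts on the gluings. The automorphisms in Section~\ref{weights} act through $\prod\mu_r(k)^{w_i}$. By Lemmas~\ref{unibranch} and~\ref{transport}, the number of components on which $w$ occurs is therefore at most
$$\prod_i\big|\mu_r(k)/\mu_r(k)^{w_i}\big|.$$
So $(1,\dots,1)$ occurs on at most one component. The vector $(2,1,\dots,1)$ occurs on at most two, and on at most one in characteristic $2$.

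If $r$ or some $m_l$ is odd, Lemma~\ref{moves} takes any vector to $(1,\dots,1)$. So $\sbar_k$ is irreducible.

In the even case, the lemma takes a vector with odd entries to $(1,\dots,1)$. It takes a vector with an even entry to $(2,1,\dots,1)$, because an even entry can be used to change the parity of any other entry.

Suppose that $\operatorname{char}k\ne2$. The even and odd parts of $\sbar_{2,k}$ are irreducible \cite[Theorem 3.3.11]{J2}. By Lemma~\ref{reglue}, each contains a root on our fixed curve with weight zero at some node. Any component of $\sbar_k$ surjects onto one of these parts, so a vector with an even entry occurs on it. There are thus at most two components, and parity shows that there are two.

In characteristic $2$ there are at most two components by the count above. A root with weights $(1,\dots,1)$ on the fixed curve has $H^0(\theta)=H^0(\mathbb P^1,\co(-1))=0$. On the other hand, $\sbar^-_k$ is supported on a non-empty union of components, where $h^0(\theta)\ge1$ by semicontinuity. So there are exactly two. The remaining assertions follow from Proposition~\ref{two} and Theorem~\ref{normal}.
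\end{proof}

\section{The Cover of the Moduli of Stable Curves}

\subsection{Flatness and Reduced Fibres}\label{coarse}

Let $\cn$ be the relative spectrum over $\mbar$ of the direct image of $\co_{\sbar^\nu}$. Since $\sbar^\nu$ is normal, $\cn$ is the normalization of $\mbar$ in $\spin_{\mathbb Q}$. In particular it does not depend on our choice of compactification.

Over an \'etale chart $\Spec A$ of $\mbar$, Theorem~\ref{normal} gives $\sbar^\nu=[\Spec A'/\mu_r^\delta]$, with $A'$ finite and flat over $A$. The ring of invariants is a direct summand of $A'$, and its formation commutes with base change. So $\cn$ is finite and flat over $\mbar$, and its geometric fibres over $\Z$ are reduced. Moreover $\cn_k$ is normal over any open set of $\mbar\otimes k$ above which $\sbar_k$ is smooth.

\subsection{The Boundary Divisors}

Assume now that $n=0$, and that $\operatorname{char}k=p$ is an odd prime dividing $r$. Then $p\mid g-1$, so $g\ge4$. Let $\Delta_i$ denote the usual boundary divisors of $\overline{\mathcal M}_g$.

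\begin{lemma}\label{other}
For $0\le i\le g/2$ with $i\ne1$, the stack $\sbar_k$ is smooth above the generic point of $\Delta_i$.
\end{lemma}
\begin{proof}
Each $X_v$ is a generic pointed curve of genus $g_v\ge2$, with at most two branches on it. Put $F=F_p$. As in \eqref{vertex}, the bundle $F_v$ is a $p$th root of $\omega_{X_v}(\sum(1-w'_\beta)\beta)$ with $w'_\beta\ge0$. Its degree is at most $2g_v/3<g_v$. By Corollary~\ref{generic}, $H^0(F_v)=0$. So $H^0(F)=0$, and Theorem~\ref{local} applies.
\end{proof}

Above $\Delta_1$ the stack $\sbar_k$ is singular in codimension one, since $F$ can have a section supported on the elliptic tail. These singularities disappear on $\cn$.

\begin{lemma}\label{tail}
The stack $\cn_k$ is smooth above the generic point of $\Delta_1$.
\end{lemma}
\begin{proof}
Let $X_0=E\cup_QC$ be a geometric generic point of $\Delta_1$, with $E$ elliptic. Take a small \'etale chart $U$ of $\overline{\mathcal M}_g$ on which $\Delta_1$ has equation $\pi$. On the universal curve, the divisor of $\pi$ is $\mathcal E+\mathcal C$, with the evident notation. Put $K'=\omega(-\mathcal C)$. It restricts to $\omega_E$ on $E$. On $C$, division by $\pi$ identifies it with $\omega_C(2Q)$.

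Both degrees are divisible by $r$. So the $r$th roots of $K'$ form a torsor under the $r$-torsion of the abelian scheme $\Pic^0$. This torsor is a finite flat local complete intersection over $U$, and it agrees with $\spin$ where $\pi\ne0$. Near characteristic $p$ it is normal, by the proof of Theorem~\ref{normal}. Hence it coincides with $\cn$ there.

Apply the constructions of Section~\ref{def} to a root $L_0$ of $K'$, with $F=L_0^{r/p}$. Suppose that $o(\eta)$ has zero differential, where
$$\eta=(\eta_E,\eta_C)\in H^0(\omega_E)\oplus H^0(\omega_C).$$
We must show that $\eta=0$. Schiffer variations preserve the node, and $H^1(\co_{X_0})=H^1(\co_E)\oplus H^1(\co_C)$. So the proof of Lemma~\ref{schiffer} shows that $\eta_E$ and $\eta_C$ are $p$th powers of sections of $F|_E$ and $F|_C$. The curve $C$ has genus $g-1$, and $\deg F|_C=(2g-2)/p\le g-2$. Thus $H^0(F|_C)=0$ by Corollary~\ref{generic}, and $\eta_C=0$.

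Suppose that $\eta_E=s^p\neq0$. Then $s$ has no zeros. For $D$ large, extend $s$ to a section of $F(D)$ on $X_0$, and lift it to $\tilde s$. Under $K'\to\omega$, the section $s^p$ maps to $(\eta_E,0)$.

Repeat the proof of Lemma~\ref{residue}. The points $Q_i\in E$ contribute elements of $\mm^2$ to $f_s$, as before. At a point $Q_i\in C$, the generator of $K'$ is $\pi\,dz_i$, and $\pi\gamma_i=0$. So, up to sign, $o(\eta)$ is congruent modulo $\mm^2$ to
$$\pi\sum_{Q_i\in C}\Res_{Q_i}(s|_C^{\,p})=-\pi\Res_Q(s|_C^{\,p}),$$
where $s|_C^{\,p}$ is viewed as a meromorphic form on $C$ with a double pole at $Q$. Since $\pi$ has non-zero differential, it is enough to show that this residue is not zero.

The non-vanishing of the residue does not depend on the local generator $s$ of $F|_C$ at $Q$. It is an open condition on the compactified stack of $p$th roots of $\omega(2Q)$ in genus $g-1$. That stack is irreducible by Theorem~\ref{components}, so one example suffices.

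Take an irreducible rational curve, with $Q=0$, with branches $\beta_1,\dots,\beta_{2g-2}\in k^\times$, and with all weights zero. On the normalization, the form
$$\frac{dz}{z^2\prod(z-\beta_j)}$$
is a section of $\omega(2Q+\sum\beta_j)$ with divisor $(2g-2)\infty$. It is therefore the $p$th power of a section that generates the root at $Q$. Its residue at $Q$ is $(\sum\beta_j^{-1})/\prod\beta_j$, which is non-zero for general $\beta_j$.
\end{proof}

\begin{theorem}\label{cover}
The normalization $\cn$ of $\mbar$ in $\spin_{\mathbb Q}$ is finite and flat over $\mbar$, and all of its geometric fibres over $\Z$ are reduced. If $n=0$ and $p\mid r$, its fibre at $p$ is geometrically normal if and only if $p$ is odd and $(g,p)\neq(4,3)$.
\end{theorem}
\begin{proof}
The first sentence was proved in Section~\ref{coarse}. Let $n=0$ and let $p$ be odd. Then $c_p=(p-2)(g-1)/p$ is at least $2$, except that it is $1$ for $(g,p)=(4,3)$. In the exceptional case, $\spin_k$ is singular in codimension one by Theorem~\ref{sharp}. In the other cases, $\cn_k$ is regular in codimension one by Theorem~\ref{bound} and Lemmas~\ref{other} and~\ref{tail}. It is also Cohen--Macaulay, and so it is normal.

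For $p=2$, the even part of $\cn$ is proper and flat over $\Z$, with geometrically connected generic fibre. By Zariski's connectedness theorem its fibre at $2$ is geometrically connected. That fibre has two irreducible components by Theorem~\ref{components}, so it is not normal.
\end{proof}

\section*{Conclusion}

The compactified moduli of spin curves has a good theory with no restriction on $r$, on the genus $g\ge2$, or on the marked points. Properness, density, the complete intersection property and the number of irreducible components all survive at the primes dividing $r$. Smoothness is lost exactly where the $p$th root has a section, and no finite modification restores regularity when $n=0$ and $g\ge3$. For unpointed curves and odd $p$, with the one exception $(g,p)=(4,3)$, the spin cover of $\overline{\mathcal M}_g$ still has normal fibres, although it is everywhere inseparable.

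For $n>0$ we have not decided when the bound $c_p$ is attained, or when the fibres of $\cn$ are normal along the boundary.

\end{document}
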